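\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\pp}{\partial_+}
\newcommand{\pn}{\partial_-}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Shock formation in the compressible Euler equations\\
  by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Chen, Young
  and Zhang that a strong enough compression causes gradient blowup in
  the one-dimensional Euler equations, for large data with entropy of
  bounded variation.  Their iterated characteristic integrals and
  Gronwall argument are replaced by a maximum principle for solutions
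  that exist for all time.  The blowup threshold depends on the same
  initial bounds as theirs.  The proof also bypasses a gap in their
  $L^\infty$ estimate.
\end{abstract}

2020\textit{\ Mathematics Subject Classification:} 76N15, 35L65, 35L67.

\section{Introduction}

In a genuinely nonlinear system of conservation laws, compressive waves
tend to steepen until a derivative of the solution becomes infinite.
For two equations, Lax~\cite{Lax} traced this to a Riccati equation
along characteristics.  For the $3\times3$ Euler equations with large
data, Chen~\cite{Chen} found gradient variables that still obey Riccati
equations, now forced by the entropy, and deduced blowup under assumed
bounds on the density.

The main theorem of Chen, Young and Zhang~\cite[Theorem~2.4]{CYZ}
dispenses with the assumed upper bound when the entropy has bounded
variation.  Later work removes the assumed lower bound~\cite{CPZ},
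admits vacuum at infinity~\cite{CCZ}, and treats other pressure
laws~\cite{Zheng}.  The first two of these papers quote the $L^\infty$
estimate of~\cite{CYZ}, and the third adapts its proof.  That estimate
is the hard part of the theorem.  A varying entropy reflects waves, and
a wave traced back to the initial line may cross the same entropy
profile any number of times.  In~\cite{CYZ} the reflections are summed
by a triple integral and Gronwall's inequality.  One step of that
argument is not justified, as we explain in Remark~\ref{gap}.

We observe that a proof of blowup by contradiction needs the bound only
for solutions that exist for all time.  For these, characteristics may
be followed into the future as well as the past.  We can therefore
always move to the left, down forward characteristics and up backward
ones, and so meet each part of the entropy profile only once.  A large
backward wave cannot escape to the left forever, because it is fast and
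would overtake the small waves ahead of it.  Both facts are captured by
one maximum principle on a triangle with straight sides.  This gives
the theorem in full, with no count of reflections.

The gradient variables and their Riccati equations are due to
Chen~\cite{Chen}; we derive them again in a few lines.  Using $x$ as
the parameter on characteristics is familiar from~\cite{CYZ,CCZ} and
from sidewise estimates for the wave equation (see~\cite{FZ}).
Exponential weights like ours occur in invariant regions for nozzle
flow~\cite{Tsuge,CHLT}.  The new ingredient is the use of global
existence to close the maximum principle.  Only the classical local
existence theory is quoted without proof.

Section~\ref{coords} fixes the variables, Section~\ref{bounds} bounds
global solutions, and Section~\ref{sing} proves the blowup theorem.

\section{Compressible Euler equations}

In Lagrangian coordinates, classical flows of a polytropic ideal gas
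satisfy
\begin{equation}\label{euler}
  \tau_t-u_x=0,\qquad u_t+p_x=0,\qquad S_t=0,\qquad
  p=K\,e^{S/c_\tau}\,\tau^{-\gamma}.
\end{equation}
Here $\tau=1/\rho>0$ is the specific volume, $u$ the velocity and
$S=S(x)$ the entropy, while $K,c_\tau>0$ and $\gamma>1$ are constants.

\subsection{Coordinates}\label{coords}

Following the notation of~\cite{CYZ}, let
\[
  m:=e^{S/(2c_\tau)},\qquad
  \eta:=\tfrac{2\sqrt{K\gamma}}{\gamma-1}\,\tau^{-\frac{\gamma-1}2},
  \qquad c:=\sqrt{-p_\tau}=\sqrt{\gamma p/\tau}.
\]
We also put
\[
  z:=m\,\eta=\frac{2\,c\,\tau}{\gamma-1},\qquad
  k(x):=\frac{m'}{\gamma\,m},\qquad
  \nu:=\frac{\gamma+1}{\gamma-1}>1,
\]
so that, for a constant $K_c>0$ depending on $K$ and $\gamma$,
\begin{equation}\label{c}
  c=K_c\,m\,\eta^\nu=K_c\,m^{1-\nu}z^\nu .
\end{equation}
Since $z$ is a constant multiple of
$m^{1/\gamma}p^{(\gamma-1)/(2\gamma)}$, we have $p_x=c\,(z_x-kz)$, and
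\eqref{euler} becomes
\begin{equation}\label{uz}
  z_t+c\,u_x=0,\qquad u_t+c\,(z_x-kz)=0.
\end{equation}

Forward and backward characteristics are the integral curves of
$\partial_\pm:=\partial_t\pm c\,\partial_x$.  They are graphs over $x$,
and differentiation in $x$ along them is
$D_\pm:=\partial_x\pm c^{-1}\partial_t$.  By \eqref{uz}, the Riemann
variables $s:=u+z$ and $r:=u-z$ satisfy
\begin{equation}\label{sr}
  D_+s=kz,\qquad D_-r=-kz .
\end{equation}
Note that $|u|+z=\max\{|s|,|r|\}=\max\{s,-r\}$, because $z>0$.

\subsection{$L^\infty$ bounds for global $C^1$ solutions}\label{bounds}

Suppose that the entropy has bounded variation and that $u$ and $\rho$
are bounded at $t=0$.  Then there are positive constants $M_L$, $M_U$
and $M$ with
\[
  V:=\int_\RR\frac{|m'|}{m}\,dx<\infty,\qquad M_L<m<M_U,\qquad
  (|u|+z)(\cdot,0)\le M .
\]
Define
\[
  \lambda:=K_c\,M_L^{1-\nu}(2M)^\nu,\qquad b:=8M\,M_U/M_L .
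\]
By \eqref{c}, these constants separate slow waves from fast ones:
\begin{equation}\label{speeds}
  z\le 2M\ \Longrightarrow\ c<\lambda,\qquad\qquad
  2z>b\ \Longrightarrow\ c>2^\nu\,\frac{M_U}{M_L}\,\lambda>2\lambda .
\end{equation}

\begin{theorem}\label{upper}
Every $C^1$ solution of \eqref{euler} on $\RR\times[0,\infty)$ with
such data satisfies
\[
  |u|+z\le(2M+b)\,e^{V/\gamma}.
\]
In particular, $\eta\le E_U:=(2M+b)\,e^{V/\gamma}/M_L$.
\end{theorem}

We begin far from the origin, where little entropy variation is left.
Fix $a>0$ such that $\int_{|x|\ge a}|k|\,dx<1/2$.

\begin{lemma}\label{far}
For a $C^1$ solution on $\RR\times[0,T)$, with $T\le\infty$, we have
$|u|+z<2M$ wherever $|x|\ge a+\lambda t$.
\end{lemma}

\begin{proof}
Such a point $(x_1,t_1)$ is the apex of the compact triangle
$|x-x_1|\le\lambda(t_1-t)$, $t\ge0$, which lies in $|x|\ge a$.  Suppose
$|u|+z$ reaches $2M$ in this triangle, and take an earliest point where
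it does.  Up to that time $c<\lambda$ in the triangle, so both
characteristics through the point run back to $t=0$ inside it.
Integrating \eqref{sr} along them gives
$|s|,|r|\le M+2M\int_{|x|\ge a}|k|\,dx<2M$ at the point, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
For $\eps>0$, set
\[
  F:=\max\{\,b+s,\ b-s,\ -r\,\}\ge|u|+z,\qquad
  \phi(x):=\eps x+\int_{-\infty}^x|k|\,dx' .
\]
For $L>0$, consider the compact triangle of Figure~\ref{fig},
\[
  \Delta:=\{\,t\ge0,\quad x+\lambda t\ge-a,\quad x+2\lambda t\le L\,\}.
\]
We claim that the maximum of $Fe^{-\phi}$ over $\Delta$ is attained on
the base $t=0$ or on the left side $x+\lambda t=-a$.

\begin{figure}[ht]\centering
  \begin{tikzpicture}[scale=0.95]
    \fill[gray!12] (0,0) -- (4,0) -- (-4,4) -- cycle;
    \draw[->] (-5,0) -- (5,0) node[below] {$x$};
    \draw[->] (-5,0) -- (-5,4.2) node[left] {$t$};
    \draw[very thick] (-4,4) -- (0,0) -- (4,0);
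    \draw (4,0) -- (-4,4);
    \node[below] at (0,0) {$-a$};
    \node[below] at (4,0) {$L$};
    \node at (-3.3,1.7) {$x+\lambda t=-a$};
    \node at (0.7,2.6) {$x+2\lambda t=L$};
    \node at (2.2,0.4) {$\Delta$};
    \fill (0.9,1.1) circle (0.06);
    \node[right] at (0.9,1.0) {$P$};
    \draw[->,dashed] (0.9,1.1) -- (0.15,0.35);
    \draw[->,dashed] (0.9,1.1) -- (-0.9,1.55);
  \end{tikzpicture}
  \caption{Moving left from $P$ along a forward characteristic, or a
    fast backward one, decreases $x+2\lambda t$.}\label{fig}
\end{figure}

Suppose instead that it is attained at a point $P$ on neither of these
sides.  We choose a function $f\le F$ with $f(P)=F(P)$, and a
characteristic through $P$, as follows.
\begin{itemize}
\item If $F=b\pm s$ at $P$, take $f=b\pm s$ and the forward
  characteristic.
\item Otherwise $F=-r>b-s$ at $P$.  Then $2z=s-r>b$, so $c>2\lambda$
  by \eqref{speeds}.  Take $f=-r$ and the backward characteristic.
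\end{itemize}
Let $D$ be the corresponding operator $D_\pm$.  In both cases
$D(x+2\lambda t)=1\pm2\lambda/c>0$ at $P$, so the characteristic stays
in $\Delta$ for a short distance to the left of $P$.  By \eqref{sr}, we
also have $|Df|=|k|\,z\le|k|\,f$ at $P$, and hence
\[
  D(fe^{-\phi})\le-\eps\,fe^{-\phi}<0\quad\text{at }P.
\]
Thus $fe^{-\phi}$ exceeds the maximum of $Fe^{-\phi}$ just to the left
of $P$.  This is impossible, and the claim follows.

On the base and the left side, $F\le2M+b$ by Lemma~\ref{far}.  Letting
$\eps\to0$ and using $\int_\RR|k|\,dx=V/\gamma$, we obtain
$F\le(2M+b)\,e^{V/\gamma}$ on $\Delta$.  As $L\to\infty$, the triangles
exhaust the region $x+\lambda t\ge-a$, and Lemma~\ref{far} covers the
rest of the half-plane.
\end{proof}

\subsection{Singularity formation}\label{sing}

The gradient variables of~\cite{Chen,CYZ} are
\begin{align*}
  y&:=m^{-\frac{3(3-\gamma)}{2(3\gamma-1)}}\,
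      \eta^{\frac{\gamma+1}{2(\gamma-1)}}\,
      \big(s_x-\tfrac2{3\gamma-1}\,m'\eta\big),\\
  q&:=m^{-\frac{3(3-\gamma)}{2(3\gamma-1)}}\,
      \eta^{\frac{\gamma+1}{2(\gamma-1)}}\,
      \big(r_x+\tfrac2{3\gamma-1}\,m'\eta\big).
\end{align*}
The reflection $(x,u)\mapsto(-x,-u)$ preserves \eqref{euler} and all
our bounds on the data, and it exchanges $y$ and $q$.  So it is enough
to study $y$.  Assume that $|m''|<M_*$, and put
\[
  \kappa:=1+\frac\nu2=\frac{3\gamma-1}{2(\gamma-1)},\qquad
  j:=\frac{9\gamma-11}{2(3\gamma-1)},\qquad W:=m^j\,\eta^\kappa .
\]
Define $N>0$ by
\begin{equation}\label{N}
  N^2:=\frac{M_*\,E_U^{2\kappa}}{2\gamma\,\kappa\,(\kappa-1)}\,
       \max\big\{M_L^{2j-1},\,M_U^{2j-1}\big\}.
\end{equation}
This is the formula for the threshold in~\cite{CYZ}, with our value of
$E_U$.

\begin{lemma}\label{riccati}
For a $C^2$ solution, at every point where $\eta\le E_U$,
\begin{equation}\label{ric}
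  \pp y\le(\kappa-1)\,\frac cW\,(N^2-y^2).
\end{equation}
\end{lemma}

\begin{proof}
Write $D=D_+$, and let
\[
  \alpha:=\frac{s_x}z-k,\qquad \beta:=\frac{r_x}z+k,\qquad
  \omega:=\alpha+\frac k{2\kappa},
\]
so that $y=W\omega$.  From \eqref{c}--\eqref{sr} and
$(\nu-1)\gamma=\nu+1$, we get
\[
  s_t=-cz\alpha,\qquad u_x=\frac z2(\alpha+\beta),\qquad
  \frac{Dz}z=k-\beta,\qquad
  \frac{c_x}c=(\kappa-1)(\alpha-\beta)-k .
\]
Now $(z\alpha)_t=s_{xt}-kz_t=-(cz\alpha)_x+kc\,u_x$, that is,
$D(z\alpha)=-(c_x/c)\,z\alpha+k\,u_x$.  Dividing by $z$ gives
$D\alpha=\kappa\beta\omega-(\kappa-1)\alpha^2+k\alpha/2$, or
\[
  D\omega=\Big[\kappa\beta+\Big(\frac32-\frac1\kappa\Big)k\Big]\,\omega
    -(\kappa-1)\,\omega^2+\frac{k'}{2\kappa}
    -\frac{2\kappa-1}{4\kappa^2}\,k^2 .
\]
The bracket equals $-DW/W$, because $W=m^{j-\kappa}z^\kappa$ and
$(j-\kappa)\gamma+\kappa=\frac1\kappa-\frac32$.  Therefore
\[
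  Dy=-(\kappa-1)\,\frac{y^2}W
     +W\Big(\frac{k'}{2\kappa}-\frac{2\kappa-1}{4\kappa^2}\,k^2\Big).
\]
Since $k'\le m''/(\gamma m)$, the last term is at most
$M_*W/(2\gamma\kappa m)\le(\kappa-1)N^2/W$.  Multiplying by $c$ gives
\eqref{ric}.
\end{proof}

We use the classical local theory in the following form
(see~\cite[Chapter~1]{LiYu} or~\cite[\S7.8]{Dafermos}).  If the data
are $C^2$, and $u$, $\rho$, $S$, $u_x$, $\tau_x$ and $S_x$ are bounded,
then there is a unique $C^2$ solution for a time depending only on
these bounds.\footnote{The usual statement also requires an upper bound
on $\tau$.  This is available below unless $\gamma\ge3$ and
$\inf\rho(\cdot,0)=0$, and scaling removes the need for it.  Near a
point $x_0$, let $\theta=\tau(x_0,0)$ and $\ell=\theta^{(1-\gamma)/2}$,
and pass to the variables $\tau/\theta$, $(u-u(x_0,0))/\ell$,
$(x-x_0)/\ell$ and $t/\theta$.  This preserves \eqref{euler}.  As
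$\theta$ is bounded below, the new data are uniformly bounded in $C^1$,
with specific volume near $1$, on an interval of fixed length.  The
resulting local solutions last for a uniform time, and they patch
together by uniqueness in domains of determinacy.}
We can now prove the theorem of Chen, Young and Zhang.

\begin{theorem}\label{main}
Let the initial data be $C^2$, with $u$ and $\rho$ bounded, entropy of
bounded variation, and $|m''|<M_*$.  Let $\RR\times[0,T)$ be the
maximal strip on which the classical solution exists.  If $1<\gamma<3$,
suppose that $\rho$ has a positive lower bound on this strip.  If
\[
  \inf\,\{\,y(\cdot,0),\ q(\cdot,0)\,\}<-N,
\]
with $N$ given by \eqref{N}, then $T<\infty$ and $|u_x|+|\tau_x|$ is
unbounded on $\RR\times[0,T)$.
\end{theorem}

Apart from the gas constants, $N$ depends only on $M$, $M_L$, $M_U$,
$V$ and $M_*$.  As in~\cite{CYZ}, it involves no lower bound on the
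density, and $V$ may be arbitrarily large.

\begin{proof}
By reflection, we may assume that $y(x_0,0)<-N$ for some $x_0$.

Suppose that $T=\infty$.  Theorem~\ref{upper} gives $\eta\le E_U$, so
$c$ is bounded and the forward characteristic from $(x_0,0)$ exists for
all time.  The coefficient
\[
  (\kappa-1)\,\frac cW
  =(\kappa-1)\,K_c\,m^{1-j}\,\eta^{\frac{3-\gamma}{2(\gamma-1)}}
\]
is at least some $\delta>0$.  For $\gamma\ge3$ this follows from
$\eta\le E_U$, and for $\gamma<3$ from the lower bound on $\rho$.  By
\eqref{ric}, $y$ decreases along the characteristic, and so
\[
  \pp y\le-\delta'\,y^2,\qquad
  \delta':=\delta\,\Big(1-\frac{N^2}{y(x_0,0)^2}\Big)>0 .
\]
The negative quantity $1/y$ then increases at rate at least $\delta'$
for all time, which is absurd.  Hence $T<\infty$.

Now suppose that $u_x$ and $\tau_x$ are bounded on $\RR\times[0,T)$,
and let $X:=a+\lambda T$.  By Lemma~\ref{far}, $u$ and $z$ are bounded
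for $|x|\ge X$.  For $|x|\le X$, the bound on $u_x$ then bounds $u$,
and the momentum equation shows that
\[
  \int_0^tp(x,t')\,dt'=\int_0^tp(X,t')\,dt'
     +\int_x^X\big(u(x',t)-u(x',0)\big)\,dx'
\]
is bounded as well.  Since $(z^2)_t=-\frac{4\gamma}{\gamma-1}\,p\,u_x$
by \eqref{uz}, and $p>0$, it follows that $z$ is bounded.  Thus $u$,
$\rho$, $u_x$ and $\tau_x$ are bounded on the whole strip.  So is
$S_x$, by the bounds on $m$ and $m''$.  Restarting the solution close
to time $T$ continues it beyond $T$, contrary to maximality.
\end{proof}

We close with two remarks, neither of which is used above.

\begin{remark}\label{gap}
Lemma~2.2 of~\cite{CYZ} asserts a time-independent bound for every
$C^1$ solution, global or not.  When two integrations are interchanged
in its proof, the weight $|m'/m|$ at a point $x_\xi$ on one side of the
characteristic triangle is replaced by the weight at a point $x_\sigma$
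on the other side.  This step is not valid in general.  The argument
uses only absolute values and the total mass of the weight, so it would
equally give a time-independent bound for
\[
  s_t+s_x=k(x)\,r,\qquad r_t-r_x=k(x)\,s,
\]
for any integrable $k\ge0$.  But take $k=\sqrt2$ on $[0,3\pi/4]$ and
$k=0$ elsewhere.  On that interval,
\[
  s=e^t\sin x,\qquad r=e^t\sin(x+\pi/4)
\]
is a solution.  It extends by $(s,r)=(0,\,e^{t+x}/\sqrt2)$ on the left
and by $(s,r)=(e^{t-x+3\pi/4}/\sqrt2,\,0)$ on the right.  It has
bounded data and grows exponentially.

This example concerns the method and does not disprove the lemma.  We
do not know whether the lemma holds for large $V$ and solutions of
finite life span, and Theorem~\ref{main} does not need it.
\end{remark}

\begin{remark}
The argument of Chen, Pan and Zhu~\cite{CPZ} for removing the density
hypothesis also works with Theorem~\ref{upper}.  Let $1<\gamma<3$, and
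assume only that $\tau$, $u_x$ and $\tau_x$ are bounded at $t=0$.  If
$T=\infty$, then \eqref{ric} and its reflection bound $y$ and $q$ from
above.  Since $y+q=2Wu_x/z$, this gives
$(\tau^{(3-\gamma)/4})_t\le C$.  Hence $c/W\ge\delta/(1+t)$ for some
$\delta>0$.  This lower bound is not integrable in time, so the proof
of Theorem~\ref{main} goes through with the same $N$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Chen}
G.~Chen, Formation of singularity and smooth wave propagation for the
non-isentropic compressible Euler equations, \emph{J. Hyperbolic
Differ. Equ.} 8 (2011); arXiv:1105.0231.

\bibitem{CCZ}
G.~Chen, G.-Q.~G.~Chen and S.~Zhu, Formation of singularities and
existence of global continuous solutions for the compressible Euler
equations, \emph{SIAM J. Math. Anal.} 53 (2021); arXiv:1905.07758.

\bibitem{CPZ}
G.~Chen, R.~Pan and S.~Zhu, Singularity formation for the compressible
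Euler equations, \emph{SIAM J. Math. Anal.} 49 (2017); arXiv:1408.6775.

\bibitem{CYZ}
G.~Chen, R.~Young and Q.~Zhang, Shock formation in the compressible
Euler equations and related systems, \emph{J. Hyperbolic Differ. Equ.}
10 (2013); arXiv:1205.4995.  Our references are to the arXiv text.

\bibitem{CHLT}
S.-W.~Chou, B.-C.~Huang, Y.-G.~Lu and N.~Tsuge, Global existence of a
classical solution for the isentropic nozzle flow, arXiv:2402.05268.

\bibitem{Dafermos}
C.~M.~Dafermos, \emph{Hyperbolic Conservation Laws in Continuum
Physics}, 3rd ed., Springer, 2010.

\bibitem{FZ}
F.~Fanelli and E.~Zuazua, Weak observability estimates for 1-D wave
equations with rough coefficients, arXiv:1305.0530.

\bibitem{Lax}
P.~D.~Lax, Development of singularities of solutions of nonlinear
hyperbolic partial differential equations, \emph{J. Math. Phys.} 5
(1964), 611--613.

\bibitem{LiYu}
T.-T.~Li and W.-C.~Yu, \emph{Boundary Value Problems for Quasilinear
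Hyperbolic Systems}, Duke University Mathematics Series V, 1985.

\bibitem{Tsuge}
N.~Tsuge, Global entropy solutions to the compressible Euler equations
in the isentropic nozzle flow for large data: application of the
modified Godunov scheme and the generalized invariant regions,
arXiv:1702.03333.

\bibitem{Zheng}
H.~Zheng, Singularity formation for the compressible Euler equations
with general pressure law, arXiv:1509.04827.

\end{thebibliography}

\end{document}
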